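\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{hyps}[theorem]{Hypotheses}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ic}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lesssim}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\begin{document}

\title[An elementary proof of the endpoint estimate]
{Restriction of Fourier transforms to curves:\\
An elementary proof of the endpoint estimate\\
with affine arclength measure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the endpoint restricted strong
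type theorem of Bak, Oberlin and Seeger for curves in $\bbR^d$, $d\ge3$,
with affine arclength measure. Their multilinear interpolation theorem is
replaced by a pointwise comparison of each dyadic piece of the extension
operator with the largest piece. Their a priori boundedness assumption is
not needed.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $d\ge 3$ and let $\gamma:I\to\bbR^d$ be a $C^d$ curve on an interval
$I$. Its affine arclength measure is $w_\gamma(t)\,dt$, where
\[
w_\gamma=\tau_\gamma^{\frac{2}{d^2+d}},\qquad
\tau_\gamma=\big|\det(\gamma',\dots,\gamma^{(d)})\big|.
\]
With $\widehat F(\xi)=\int F(x)e^{-\ic\inn{x}{\xi}}dx$, the subject of this
paper is the inequality
\begin{equation}\label{endpt}
\Big(\int_I|\widehat F(\gamma(t))|^{p_d}\,w_\gamma(t)\,dt\Big)^{1/p_d}
\le C\|F\|_{L^{p_d,1}(\bbR^d)},\qquad p_d=\frac{d^2+d+2}{d^2+d}.
\end{equation}
As usual it is proved for integrable $F$ and extended by density.

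For the curve $(t,t^2,\dots,t^d)$, Drury \cite{D} obtained the sharp
restriction estimates on $L^p$ for all $p<p_d$, and this range cannot be
enlarged \cite{ack}. The analogue of \eqref{endpt} in the plane is false
\cite{bcss}. For $d\ge3$, Bak, Oberlin and Seeger proved \eqref{endpt},
first for nondegenerate curves \cite{bos1} and then, with uniform
constants, for the following two families \cite{bos3}.

\begin{theorem}\label{powerthm}
For all $a_1,\dots,a_d\in\bbR$, the curve $(t^{a_1},\dots,t^{a_d})$,
$0<t<\infty$, satisfies \eqref{endpt} with $C$ depending only on $d$.
\end{theorem}

\begin{theorem}\label{polthm}
For every real polynomial $P$ of degree at most $N$, the curve
\[
\Gamma_P(t)=\Big(t,\frac{t^2}{2!},\dots,\frac{t^{d-1}}{(d-1)!},P(t)\Big),
\qquad t\in\bbR,
\]
satisfies \eqref{endpt} with $C$ depending only on $N$.
\end{theorem}

In \cite{bos3} both results are deduced from the main theorem of that
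paper, Theorem~4.2, which concerns classes of curves satisfying four
geometric hypotheses. Its proof estimates a product of more than $p_d'$
extension operators in a space $L^{r,\infty}$ with $r<1$. It uses the
$r$-convexity of this space, block Lorentz spaces, and an extension of
Christ's multilinear interpolation method \cite{Ch} to vector-valued
sequences. The same interpolation theorem is used by Bak and Ham \cite{BH}
for complex curves. In addition the estimate is assumed to hold with some
finite constant, and in the applications this is supplied by the endpoint
theorem of \cite{bos1}.

We prove the general theorem without the finiteness assumption
(Theorem~\ref{mainthm} below). The analytic tools are changes of variables,
Plancherel's theorem and H\"older's inequality. We also give short proofs of
all the geometric facts needed for Theorems \ref{powerthm} and
\ref{polthm}.

\subsection*{A substitute for interpolation}
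By duality one has to bound the integral of $|T_\gamma(fw_\gamma)|$ over a
set $\Omega\subset\bbR^d$, where
\[
T_\gamma g(x)=\int_I e^{-\ic\inn{x}{\gamma(t)}}g(t)\,dt .
\]
We write $fw_\gamma=\sum_{\nu\in\bbZ^2}g_\nu$, with $|f|$ and $w_\gamma$
roughly constant on each piece. We then partition $\Omega$ into sets
$\Omega_\mu$ on which $|T_\gamma g_\mu|$ is the largest of the functions
$|T_\gamma g_\nu|$. Trivially,
\begin{equation}\label{largest}
|T_\gamma(fw_\gamma)|\le
\sum_\nu|T_\gamma g_\mu|^{\frac{d-1}d}\,|T_\gamma g_\nu|^{\frac1d}
\qquad\text{on }\Omega_\mu .
\end{equation}
Each term is the $d$th root of a $d$-fold product. Drury's method bounds its
integral with a factor $2^{-\eps|\mu-\nu|}$. Because the sets $\Omega_\mu$
are disjoint, one application of H\"older's inequality sums these bounds.

\subsubsection*{Relation to earlier work}
The estimate for $d$-fold products, Lemma~\ref{product}, is a version for
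bounded functions of \cite[Lemmas 5.2 and 5.3]{bos3}, and we prove it by the
same ideas. These are Drury's offspring curves \cite{D}, a splitting by the
size of the Vandermonde determinant \cite{BL,bos1}, and Bourgain's balancing
argument \cite{Bo}. Closing the proof with an inequality
$\cB\lc\cB^\theta$ for a truncated constant is an idea from \cite{bos1}.
Weights smaller than $w_\gamma$, and the dyadic decomposition of the weight,
occur in \cite{bos3}.

Stovall \cite{St} combined decay between torsion scales with a square
function estimate to treat all polynomial curves for $p<p_d$. Attaching a
part of $\Omega$ to each level set of $f$ is in the spirit of Christ's
argument for positive operators \cite{Ch2}. Comparison with a largest piece
is familiar from the work of Bourgain and Guth \cite{BG}; see \cite{HL} for
curves. What we add is the use of \eqref{largest} to reach the endpoint, and
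the affine invariant truncation \eqref{adm}, which removes the a priori
assumption.

\subsubsection*{This paper}
The general theorem is stated in \S\ref{hypsect} and proved in
\S\ref{mainsect}. Theorems \ref{powerthm} and \ref{polthm} follow in
\S\ref{powersect} and \S\ref{polsect}. Appendix~\ref{app} contains proofs of
two known elementary lemmas.

\section{Hypotheses and the general theorem}\label{hypsect}

Put
\[
Q=p_d'=\frac{d^2+d+2}{2},\qquad\text{so that}\quad
\tau_\gamma=w_\gamma^{Q-1}.
\]
For a vector $t$ of any length let $V(t)=\prod_{i<j}|t_j-t_i|$. For
$t\in I^d$ let
\[
\Phi_\gamma(t)=\gamma(t_1)+\dots+\gamma(t_d),\qquad
J_\gamma(t)=\det\big(\gamma'(t_1),\dots,\gamma'(t_d)\big).
\]
The letter $h$ always denotes a vector $(h_1,\dots,h_d)$ with $h_1=0$, and
$dh$ is Lebesgue measure in the remaining $d-1$ coordinates.

\begin{definition}
The offspring of $\gamma$ are the curves
\[
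\gamma_h(s)=\sum_{i=1}^d\gamma(s+h_i),\qquad
s\in I_h=\bigcap_{i=1}^d(I-h_i),
\]
where $h$ is such that $I_h$ has positive length.
\end{definition}

The following conditions are those of \cite[Hypotheses 4.1]{bos3}.

\begin{hyps}\label{hyp}
$\fC$ is a class of $C^d$ curves, and $N_1,\fc_1,\fc_2$ are positive
constants such that each $\gamma:I\to\bbR^d$ in $\fC$ has these properties.

(i) $\Phi_\gamma$ is at most $N_1$-to-one on $\{t\in I^d:t_1<\dots<t_d\}$.

(ii) $|J_\gamma(t)|\ge\fc_1V(t)\prod_{i=1}^d\tau_\gamma(t_i)^{1/d}$ for
$t\in I^d$.

(iii) Each $\gamma_h$ is obtained from a member of $\fC$ by a
reparametrization and an affine map of $\bbR^d$.

(iv) $\tau_{\gamma_h}(s)\ge\fc_2\max_i\tau_\gamma(s+h_i)$ for each
$\gamma_h$ and all $s\in I_h$.
\end{hyps}

\begin{theorem}\label{mainthm}
Under Hypotheses \ref{hyp} there is $C=C(d,N_1,\fc_1,\fc_2)$ such that every
$\gamma\in\fC$ satisfies \eqref{endpt}, and
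\begin{equation}\label{weak}
\int_\Omega|T_\gamma(fw_\gamma)|\,dx\le
C\,|\Omega|^{1/Q'}\|f\|_{L^Q(w_\gamma)}
\end{equation}
for all $f\in L^1(w_\gamma)\cap L^Q(w_\gamma)$ and all sets
$\Omega\subset\bbR^d$ of finite measure.
\end{theorem}

The expression $\sup_\Omega|\Omega|^{-1/Q'}\int_\Omega|u|$ is the norm of
$u$ in $L^{Q,\infty}$ used in \cite{bos3}. Thus \eqref{weak} is the
$L^Q(w_\gamma)\to L^{Q,\infty}$ bound of \cite[Theorem 4.2]{bos3}.

\section{Proof of Theorem \ref{mainthm}}\label{mainsect}

We may assume $\fc_2\le1$. Implicit constants in this section depend only on
$d,N_1,\fc_1,\fc_2$.

Fix $R>0$. Consider a curve $\gamma$, an integrable weight $\omega$ on its
parameter interval, and a set $\Omega\subset\bbR^d$ of finite measure. We
call $(\omega,\Omega)$ \emph{admissible} for $\gamma$ if
\begin{equation}\label{adm}
0\le\omega\le w_\gamma,\qquad
|\Omega|\Big(\int\omega\,dt\Big)^{Q-1}\le R .
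\end{equation}
Let $\cB_R$ be the least constant such that
\begin{equation}\label{defB}
\int_\Omega|T_\gamma(f\omega)|\,dx\le
\cB_R\,|\Omega|^{1/Q'}\|f\|_{L^Q(\omega)}
\end{equation}
for all $\gamma\in\fC$, all admissible $(\omega,\Omega)$ and all
$f\in L^Q(\omega)$. H\"older's inequality gives
$|T_\gamma(f\omega)|\le(\int\omega)^{1/Q'}\|f\|_{L^Q(\omega)}$, and hence
$\cB_R\le R^{1/Q}<\infty$. Our goal is
\begin{equation}\label{goal}
\cB_R\lc\cB_R^{\,\theta},\qquad\theta=\frac{d-2}{d(d+2)},
\end{equation}
and in proving it we may assume $\cB_R>0$.

\begin{observation}\label{inv}
Inequality \eqref{defB} remains true for every offspring of a curve in $\fC$
and every pair admissible for that offspring.
\end{observation}

\begin{proof}
By (iii) the offspring has the form
$\widetilde\gamma=L(\gamma\circ\varphi)+b$, where $\gamma\in\fC$, $L$ is
linear and $\varphi$ is a change of parameter. Put
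$\delta=|\det L|^{1/(Q-1)}$. The chain rule gives
$w_{\widetilde\gamma}=\delta|\varphi'|\,w_\gamma\circ\varphi$, so we may
assume $\delta>0$. Given $\widetilde f$ and an admissible pair
$(\widetilde\omega,\widetilde\Omega)$ for $\widetilde\gamma$, define
$f,\omega,\Omega$ by
\[
\widetilde f=f\circ\varphi,\qquad
\widetilde\omega=\delta|\varphi'|\,\omega\circ\varphi,\qquad
\Omega=L^T\widetilde\Omega .
\]
Then $\int\widetilde\omega=\delta\int\omega$ and
$|\widetilde\Omega|=\delta^{1-Q}|\Omega|$, so $(\omega,\Omega)$ is
admissible for $\gamma$. Moreover
$|T_{\widetilde\gamma}(\widetilde f\widetilde\omega)(x)|
=\delta\,|T_\gamma(f\omega)(L^Tx)|$ and
$\|\widetilde f\|_{L^Q(\widetilde\omega)}=\delta^{1/Q}\|f\|_{L^Q(\omega)}$.
Thus the desired inequality is \eqref{defB} multiplied by $\delta^{2-Q}$.
\end{proof}

\begin{lemma}\label{product}
Let $\gamma\in\fC$ and let $(\omega,\Omega)$ be admissible. For
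$i=1,\dots,d$ suppose that $|g_i|\le\chi_{E_i}$ and that
$\omega^{Q-1}\ge\sigma_i>0$ on $E_i$. Put
\[
m=\min_i|E_i|,\qquad
\sigma=(\sigma_1\cdots\sigma_d)^{1/d},\qquad
\sigma_*=\max_i\sigma_i .
\]
Then
\begin{equation}\label{productest}
\int_\Omega\prod_{i=1}^d|T_\gamma g_i|^{1/d}\,dx\lc
\cB_R^{\,\theta}\,|\Omega|^{1/Q'}\Big(\frac m\sigma\Big)^{1/Q}
\Big(\frac{\sigma}{\sigma_*}\Big)^{\theta/Q}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\omega$ is integrable, $m$ is finite. We may assume that $m$ and
$|\Omega|$ are positive. Let $G(t)=\prod_ig_i(t_i)$. For $\lambda>0$ write
\[
\prod_{i=1}^dT_\gamma g_i(x)
=\int_{I^d}e^{-\ic\inn{x}{\Phi_\gamma(t)}}G(t)\,dt=M_1(x)+M_2(x),
\]
where $M_1$ is the integral over $\{V>\lambda\}$ and $M_2$ is the integral
over $\{V\le\lambda\}$. In the coordinates $t_i=s+h_i$ we have
$dt=ds\,dh$ and $V(t)=V(h)$. The function $G_h(s)=\prod_ig_i(s+h_i)$
satisfies
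\[
|G_h|\le\chi_{S_h},\qquad S_h=\bigcap_{i=1}^d(E_i-h_i),\qquad|S_h|\le m .
\]
We shall use the following bounds from Lemma \ref{sublevel}, the second of
which requires $d\ge3$:
\begin{equation}\label{vand}
\int_{V(h)\le\lambda}dh\lc\lambda^{\frac2d},\qquad
\int_{V(h)>\lambda}\frac{dh}{V(h)}\lc\lambda^{\frac2d-1}.
\end{equation}

We first estimate $M_1$. Since $\tau_\gamma\ge\sigma_i$ on $E_i$,
hypothesis (ii) gives $|J_\gamma|\ge\fc_1\sigma V$ wherever $G\ne0$. By the
change of variables formula, $M_1$ is the Fourier transform of
\[
y\mapsto\sum_{\substack{t:\ \Phi_\gamma(t)=y\\ V(t)>\lambda,\ G(t)\neq0}}
\frac{G(t)}{|J_\gamma(t)|},
\]
and by (i) this sum has at most $d!N_1$ terms. Apply Plancherel's theorem
and the Cauchy--Schwarz inequality, and change variables back. This yields
\begin{equation}\label{M1}
\|M_1\|_2^2\lc\int_{V>\lambda,\ G\ne0}\frac{|G|^2}{|J_\gamma|}\,dt
\lc\frac1\sigma\int_{V(h)>\lambda}\frac{|S_h|}{V(h)}\,dh
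\lc\frac m\sigma\,\lambda^{\frac2d-1}.
\end{equation}

Next, $M_2=\int_{V(h)\le\lambda}T_{\gamma_h}G_h\,dh$. Let
$\beta=(\fc_2\sigma_*)^{1/(Q-1)}$ and $\omega_h=\beta\chi_{S_h}$. By (iv) we
have $\omega_h\le w_{\gamma_h}$. If $i$ is an index with
$\sigma_i=\sigma_*$, then $\omega\ge\beta$ on $E_i$, so that
\[
\int\omega_h\le\beta|E_i|\le\int\omega .
\]
Hence $(\omega_h,\Omega)$ is admissible for $\gamma_h$. We apply
Observation~\ref{inv} to $f=G_h/\beta$, for which $f\omega_h=G_h$ and
$\|f\|_{L^Q(\omega_h)}^Q\le\beta^{1-Q}m=m/(\fc_2\sigma_*)$. Integrating in
$h$ and using \eqref{vand}, we get
\begin{equation}\label{M2}
\int_\Omega|M_2|\,dx\lc
\cB_R\,|\Omega|^{1/Q'}\Big(\frac m{\sigma_*}\Big)^{1/Q}\lambda^{\frac2d}.
\end{equation}

Now put
\[
X=\Big(\frac{m}{\sigma|\Omega|}\Big)^{1/2},\qquad
Y=\cB_R\Big(\frac{m}{\sigma_*|\Omega|}\Big)^{1/Q}.
\]
By \eqref{M1} and \eqref{M2}, the average of $|M_1+M_2|$ over $\Omega$ is
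$\lc X\lambda^{-\frac{d-2}{2d}}+Y\lambda^{\frac2d}$. Choose
$\lambda=(X/Y)^{\frac{2d}{d+2}}$, which makes the two terms equal. Since
$\frac2{d+2}+\frac{d-2}{(d+2)Q}=\frac dQ$, we obtain
\[
\frac1{|\Omega|}\int_\Omega\prod_{i=1}^d|T_\gamma g_i|\,dx
\lc X^{\frac4{d+2}}Y^{\frac{d-2}{d+2}}
=\Big[\cB_R^{\,\theta}\Big(\frac m{\sigma|\Omega|}\Big)^{1/Q}
\Big(\frac\sigma{\sigma_*}\Big)^{\theta/Q}\Big]^d .
\]
The average of a $d$th root is at most the $d$th root of the average, so
\eqref{productest} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}, conclusion]
Let $\gamma\in\fC$, let $(\omega,\Omega)$ be admissible and let
$f\in L^Q(\omega)$. For $\nu=(j,k)\in\bbZ^2$ define
\begin{gather*}
E_\nu=\big\{t:\ 2^j\le\omega(t)^{Q-1}<2^{j+1},\
2^k\le|f(t)|^Q\omega(t)<2^{k+1}\big\},\\
g_\nu=f\omega\chi_{E_\nu},\qquad\alpha_\nu=\int_{E_\nu}|f|^Q\omega\,dt .
\end{gather*}
Then
\begin{equation}\label{pieces}
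|g_\nu|\le2^{(j+k+2)/Q}\chi_{E_\nu},\qquad
2^k|E_\nu|\le\alpha_\nu,\qquad
\sum_\nu\alpha_\nu=\|f\|_{L^Q(\omega)}^Q .
\end{equation}
The series $\sum g_\nu$ converges to $f\omega$ in $L^1$, so we may assume
that it has finitely many nonzero terms. Partition $\Omega$ into measurable
sets $\Omega_\mu$ such that $|T_\gamma g_\mu|=\max_\nu|T_\gamma g_\nu|$ on
$\Omega_\mu$. Then
\[
\int_\Omega|T_\gamma(f\omega)|\,dx\le\sum_{\mu,\nu}A_{\mu\nu},\qquad
A_{\mu\nu}=\int_{\Omega_\mu}
|T_\gamma g_\mu|^{\frac{d-1}d}|T_\gamma g_\nu|^{\frac1d}\,dx .
\]

Fix $\nu=(j,k)$ and $\mu=(j',k')$, and let
$(\bar\jmath,\bar k)=\frac{d-1}d\mu+\frac1d\nu$. The pair
$(\omega,\Omega_\mu)$ is admissible. We apply Lemma~\ref{product} to $d-1$
copies of $g_\mu$ and one copy of $g_\nu$, each divided by its bound in
\eqref{pieces}. Here $\sigma=2^{\bar\jmath}$, $\sigma_*=2^{\max(j,j')}$ and
$m=\min(|E_\mu|,|E_\nu|)$. The normalization contributes a factor
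$2^{(\bar\jmath+\bar k+2)/Q}$, and therefore
\[
A_{\mu\nu}\lc\cB_R^{\,\theta}\,|\Omega_\mu|^{1/Q'}
\big(2^{\bar k}m\big)^{1/Q}(\sigma/\sigma_*)^{\theta/Q}.
\]
We have $\bar k\le\max(k,k')-|k-k'|/d$, and likewise for $\bar\jmath$.
Together with \eqref{pieces} this gives
\[
2^{\bar k}m\le2^{-|k-k'|/d}(\alpha_\mu+\alpha_\nu),\qquad
\sigma/\sigma_*\le2^{-|j-j'|/d}.
\]
With $\eps=\theta/(dQ)$ and $|\mu-\nu|=|j-j'|+|k-k'|$, it follows that
\[
A_{\mu\nu}\lc\cB_R^{\,\theta}\,2^{-\eps|\mu-\nu|}\,
|\Omega_\mu|^{1/Q'}(\alpha_\mu+\alpha_\nu)^{1/Q}.
\]
By H\"older's inequality and the disjointness of the $\Omega_\mu$,
\begin{align*}
\sum_{\mu,\nu}A_{\mu\nu}
&\lc\cB_R^{\,\theta}
\Big(\sum_{\mu,\nu}2^{-\eps|\mu-\nu|}|\Omega_\mu|\Big)^{1/Q'}
\Big(\sum_{\mu,\nu}2^{-\eps|\mu-\nu|}(\alpha_\mu+\alpha_\nu)\Big)^{1/Q}\\
&\lc\cB_R^{\,\theta}\,|\Omega|^{1/Q'}\|f\|_{L^Q(\omega)}.
\end{align*}
This proves \eqref{goal}. Since $\cB_R$ is finite and $\theta<1$, we
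conclude that $\cB_R\lc1$ uniformly in $R$.

If $K\subset I$ is compact and $|\Omega|<\infty$, then
$(w_\gamma\chi_K,\Omega)$ is admissible once $R$ is large. Hence
\eqref{weak} holds for $f$ supported in $K$, and the general case follows by
exhausting $I$. Finally, for $F\in L^1\cap L^{p_d,1}$, Fubini's theorem and
\eqref{weak} give
\begin{align*}
\Big|\int_I(\widehat F\circ\gamma)\,f\,w_\gamma\,dt\Big|
&\le\int_0^\infty\int_{\{|F|>\rho\}}|T_\gamma(fw_\gamma)|\,dx\,d\rho\\
&\lc\|f\|_{L^Q(w_\gamma)}\int_0^\infty|\{|F|>\rho\}|^{1/p_d}\,d\rho .
\end{align*}
The last integral is the $L^{p_d,1}$ norm of $F$, up to normalization.
Taking the supremum over $f$ with $\|f\|_{L^Q(w_\gamma)}\le1$ yields
\eqref{endpt}.
\end{proof}

\section{Proof of Theorem \ref{powerthm}}\label{powersect}

As in \cite{bos3}, we use the exponential parametrization of Drury and
Marshall \cite{DM2}. The Jacobian bound is their total positivity
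inequality, for which we include a short proof.

\begin{lemma}\label{expdet}
If $n\ge1$, $a_1<\dots<a_n$ and $t_1<\dots<t_n$, then
\[
\det\big(e^{a_it_j}\big)_{i,j=1}^n\ge
\frac{V(a)V(t)}{0!\,1!\cdots(n-1)!}\,
\exp\Big(\frac1n\sum_ia_i\sum_jt_j\Big).
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Adding a constant to
all the $a_i$, or to all the $t_j$, multiplies both sides by the same
factor. So we may assume $a_1=0$ and $\sum t_j=0$.

Let $\Pi=(t_1,t_2)\times\dots\times(t_{n-1},t_n)$. For $C^1$ functions
$\phi_1,\dots,\phi_n$ with $\phi_1\equiv1$, subtracting adjacent columns
shows that
\begin{equation}\label{interlace}
\det\big(\phi_i(t_j)\big)_{i,j=1}^n
=\int_\Pi\det\big(\phi_{i+1}'(s_j)\big)_{i,j=1}^{n-1}\,ds .
\end{equation}
Raising the top power in a Vandermonde determinant by one multiplies it by
the sum of the nodes. Hence \eqref{interlace}, applied to
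$1,u,\dots,u^{n-1}$ and to $1,u,\dots,u^{n-2},u^n$, gives
\begin{equation}\label{moments}
\int_\Pi V(s)\,ds=\frac{V(t)}{(n-1)!},\qquad
\int_\Pi V(s)\sum_js_j\,ds=\frac{V(t)\sum_jt_j}{n\,(n-2)!}=0 .
\end{equation}
Now take $\phi_i(u)=e^{a_iu}$ in \eqref{interlace} and use the induction
hypothesis. Since $a_2\cdots a_nV(a_2,\dots,a_n)=V(a)$, we get
\[
\det\big(e^{a_it_j}\big)\ge\frac{V(a)}{0!\cdots(n-2)!}
\int_\Pi V(s)\exp\Big(\frac{\sum_ia_i}{n-1}\sum_js_j\Big)\,ds .
\]
By $e^y\ge1+y$ and \eqref{moments}, the integral is at least $V(t)/(n-1)!$.
\end{proof}

The left side of \eqref{endpt} does not depend on the parametrization, so we
may consider $\gamma(t)=(e^{a_1t},\dots,e^{a_dt})$, $t\in\bbR$. Then
\[
\tau_\gamma(t)=|a_1\cdots a_d|\,V(a)\,e^{t(a_1+\dots+a_d)}.
\]
If $a_1\cdots a_dV(a)=0$ there is nothing to prove. Otherwise let $\fC$
consist of the restrictions of $\gamma$ to intervals, including $\bbR$.

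Lemma \ref{expdet} gives (ii) with $\fc_1=1/(1!\cdots(d-1)!)$. Since
$\tau_\gamma>0$, Lemma~\ref{inj} then gives (i) with $N_1=1$. We have
$\gamma_h=L_h\gamma$, where $L_h$ is the diagonal matrix whose $i$th entry is
$\sum_je^{a_ih_j}$. This is (iii). Finally, for each $j$,
\[
\tau_{\gamma_h}(s)=(\det L_h)\,\tau_\gamma(s)
\ge e^{h_j(a_1+\dots+a_d)}\tau_\gamma(s)=\tau_\gamma(s+h_j),
\]
which is (iv) with $\fc_2=1$. None of these constants depends on $a$, so
Theorem~\ref{mainthm} completes the proof. \qed

\section{Proof of Theorem \ref{polthm}}\label{polsect}

We have $\tau_{\Gamma_P}=|P^{(d)}|$, so we may assume $d\le\deg P\le N$. The
real zeros of $P^{(d)}$ cut $\bbR$ into at most $N$ intervals. Let $\fC$ be
the class of all restrictions $\Gamma_P|_I$, where $P$ is any polynomial of
degree at most $N$ and $I$ is any interval on which $P^{(d)}$ has no zero.
It suffices to verify Hypotheses \ref{hyp} for $\fC$ with constants
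depending on $d$ and $N$; since $d\le N$, the resulting bound can be taken
to depend on $N$ alone.

Let $\gamma=\Gamma_P|_I\in\fC$ and $P_h(s)=\sum_iP(s+h_i)$. By the binomial
theorem, $\gamma_h=L_h\Gamma_{P_h}+b_h$, where $b_h\in\bbR^d$ and $L_h$ is
lower triangular with diagonal $(d,\dots,d,1)$. As $P^{(d)}$ has constant
sign on $I$,
\[
\tau_{\gamma_h}(s)=d^{d-1}|P_h^{(d)}(s)|
=d^{d-1}\sum_{i=1}^d\tau_\gamma(s+h_i)>0,\qquad s\in I_h .
\]
This proves (iii), and (iv) with $\fc_2=1$.

Next let $t_1<\dots<t_d$ lie in $I$, and let $P'[t_1,\dots,t_d]$ be the
divided difference of $P'$. This is the coefficient of $u^{d-1}$ in the
polynomial of degree less than $d$ which agrees with $P'(u)$ at the $t_j$.
Substituting that polynomial for $P'$ in the determinant shows that
\[
J_\gamma(t)=\frac{V(t)}{1!\cdots(d-2)!}\,P'[t_1,\dots,t_d].
\]
The classical Hermite--Genocchi formula (see \cite{dB}) states that
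\[
P'[t_1,\dots,t_d]=\int_\Sigma q(y)\,dy,\qquad
q(y)=P^{(d)}\Big(t_d+\sum_{j=1}^{d-1}y_j(t_j-t_d)\Big),
\]
where $\Sigma=\{y\in[0,1]^{d-1}:\sum y_j\le1\}$. The polynomial $q$ has
constant sign on $\Sigma$, and its values at the vertices are the numbers
$P^{(d)}(t_j)$. The norms of $L^1(\Sigma)$ and $L^\infty(\Sigma)$ are
equivalent on the finite-dimensional space of polynomials of degree at most
$N$. Consequently
\[
|J_\gamma(t)|\ge c(d,N)\,V(t)\max_j\tau_\gamma(t_j)>0 .
\]
This is the bound of \cite[Proposition 7.2]{bos3}. It implies (ii), and by
Lemma~\ref{inj} it implies (i) with $N_1=1$. \qed

\appendix

\section{Two elementary lemmas}\label{app}

The results in this appendix are known. The first is due to Drury and
Marshall \cite{DM1}. The second, with its sign-counting proof, goes back to
Steinig \cite{Ste}; see also \cite{DM2}.

\begin{lemma}\label{sublevel}
Let $d\ge3$. There is $C_d<\infty$ such that, for $\lambda>0$,
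\[
\int_{V(h)\le\lambda}dh=C_d\,\lambda^{\frac2d},\qquad
\int_{V(h)>\lambda}\frac{dh}{V(h)}=\frac{2C_d}{d-2}\,\lambda^{\frac2d-1}.
\]
\end{lemma}

\begin{proof}
The first formula gives the distribution of $V$ and so implies the second.
Let $n=d-1$. Since $V$ is homogeneous of degree $nd/2$ on $\bbR^n$, we need
only show that $\{V\le1\}$ has finite measure.

Fix an ordering of $h_1,\dots,h_d$ and use the gaps $u_1,\dots,u_n>0$
between consecutive points as coordinates; the Jacobian is $\pm1$. Then
\[
V=\prod_{i\le j}(u_i+\dots+u_j)\ge\prod_iu_i\prod_{i<j}\max(u_i,u_j).
\]
The right side is symmetric, so it suffices to consider the region where
$u_n$ is the largest gap. There we write $u_n=r$ and $u_i=ry_i$ with
$0<y_i\le1$ for $i<n$, so that $du=r^{n-1}dr\,dy$. From
$\max(y_i,y_j)\ge\sqrt{y_iy_j}$ we get $V\ge(r^d\prod y_i)^{n/2}$. Hence
$V\le1$ forces $r\le\prod y_i^{-1/d}$, and the measure in question is at
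most
\[
\frac1n\int_{(0,1]^{n-1}}\prod_{i<n}y_i^{-n/d}\,dy<\infty.\qedhere
\]
\end{proof}

\begin{lemma}\label{inj}
If $J_\gamma$ has no zero on $\Delta=\{t\in I^d:t_1<\dots<t_d\}$, then
$\Phi_\gamma$ is injective on $\Delta$.
\end{lemma}

\begin{proof}
Since $\Delta$ is connected, $J_\gamma$ has constant sign on it. Let
$s,t\in\Delta$ be distinct, and let $I_j$ be the (possibly empty) open
interval between $s_j$ and $t_j$. Then
\[
\Phi_\gamma(t)-\Phi_\gamma(s)=\int\psi(u)\gamma'(u)\,du,\qquad
\psi=\sum_{j=1}^d\operatorname{sgn}(t_j-s_j)\,\chi_{I_j}.
\]
Intervals with opposite signs are disjoint, because $s_i<u<t_i$ and
$t_j<u<s_j$ would force both $i<j$ and $j<i$. Thus $\psi$ is nonzero and of
constant sign on each component of $\bigcup I_j$. There are at most $d$
components. Subdividing if necessary, we obtain exactly $d$ such intervals
$U_1,\dots,U_d$, listed from left to right. The vectors
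$v_l=\int_{U_l}\psi\gamma'\,du$ satisfy
\[
\det(v_1,\dots,v_d)=\int_{U_1\times\dots\times U_d}
J_\gamma(u)\prod_{l=1}^d\psi(u_l)\,du\ne0 .
\]
Hence their sum, which is $\Phi_\gamma(t)-\Phi_\gamma(s)$, is not zero.
\end{proof}

\end{document}
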